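# Rapid Mixing of the Triangle Flip Markov Chain on 3-Orientations of Bounded Degree Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 3-orientations of a plane triangulation encode its Schnyder woods. They can be sampled with the triangle flip Markov chain, which reverses one directed triangle at a time. This chain is known to mix rapidly when the degrees are at most 6, and slowly on some families with unbounded degree. Miracle, Randall, Streib and Tetali asked whether slow mixing can occur with bounded degree. We show that it cannot: for every fixed $\Delta$ the mixing time is polynomial on all triangulations of maximum degree $\Delta$.

The proof uses monotonicity to reduce the problem to the simulation of a single global move. This move is analyzed in a larger model, weighted orientations of hexangulations, which satisfies a deletion-contraction identity with positive coefficients.

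## 1 Introduction

A *3-orientation* of a plane triangulation directs the inner edges so that each inner vertex has outdegree 3. Every triangulation has one, and the 3-orientations correspond bijectively to the Schnyder woods [Sch89, dFOdM01]. They are a central example of $\alpha$-orientations, in which the outdegrees are given by an arbitrary function $\alpha$.

Almost uniform samples can be obtained through a reduction to bipartite perfect matchings [FZ08, JSV04]. The direct approach is to reverse random directed triangles. This *triangle flip Markov chain* walks along the diagram of a distributive lattice [Bre00, Fel04]. It is monotone, so coupling from the past [PW96] turns it into an exact sampler. The cost of both samplers is governed by the mixing time.

Using the tower moves of [LRS95], Creed [Cre09] proved rapid mixing for certain parts of the triangular grid. Miracle, Randall, Streib and Tetali [MRST16] proved it whenever the inner degrees are at most 6. They also constructed slowly mixing triangulations with a vertex of linear degree, and asked for a slowly mixing family of bounded degree. Felsner and Heldt [FH16] lowered the degree of such examples to $O(\sqrt n)$. For a different function $\alpha$ they obtained slow mixing with maximum degree 6. A positive result for bounded degree therefore has to exploit something special about 3-orientations.

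In this paper we prove that the triangle flip chain is rapidly mixing on every class of triangulations of bounded maximum degree (Theorem 1). The degree bound applies to all vertices, including the outer ones. The exponent of our polynomial depends on this bound, and we make no attempt to optimize it.

The proof has three ingredients. First, for increasing functions all fluctuations are dominated by the effect of one move, the reversal of a cycle next to the outer face. Second, we embed 3-orientations in a weighted model on hexangulations where a face can be removed by an exact identity. Third, we use this identity to shrink the instance in $O(\log n)$ rounds, each of which costs a constant factor.

The unweighted version of our model is an instance of the orientations of $d$-angulations of Bernardi and Fusy [BF12]. The identity is modeled on the expansion of the Jones–Wenzl projector on three strands [Wen87]. Such projectors are known to give chromatic identities [FK09], and Supkar and Yaddanapudi [SY26] have related the number of Schnyder woods to the chromatic polynomial. We prove the identity directly. The organization of the rounds is borrowed from parallel tree contraction [MR85].

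## 2 Preliminaries

We first define the chain and dispose of separating triangles. Then we introduce the model on hexangulations. The section ends with the facts on mixing times that we need.

### 2.1 The triangle flip Markov chain

Let $T$ be a simple plane triangulation on $n\ge4$ vertices. A step of the chain $M_3$ selects, uniformly at random, a triangle of $T$ other than the outer one and one of the two senses of rotation. If the triangle is directed in that sense, it is reversed. The stationary distribution is uniform.

For a triangle $\tau$ that is outer or separating, let $T_\tau$ consist of $\tau$ and its interior, without the vertices lying inside smaller separating triangles. Then $T_\tau$ has no separating triangle. Each non-outer triangle of $T$ is a bounded face of exactly one $T_\tau$.

**Fact A** ([Bre00], see also [MRST16]). The 3-orientations of $T$ are the tuples of 3-orientations of the pieces $T_\tau$. Reversing a triangle acts only on the piece in which it is a bounded face.

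### 2.2 Weighted orientations of hexangulations

A *hexangulation* is a connected plane multigraph $H$ whose outer face is bounded by a 6-cycle and whose other faces are bounded by closed walks of length 6. It is bipartite. From now on *face* means bounded face, also when we speak of the dual graph. A *disc* $P$ is the set of faces inside a cycle $\partial P$. Distances are graph distances in $H$, and a set of faces is represented by its vertices when we measure distances.

In a *state* of $H$ every inner edge divides two units between its endpoints. These integer *shares* must add up to 3 at each inner vertex and to 0 at each outer vertex. An edge with shares $1+t$ and $1-t$ has weight $\omega(t)$, where
$$\omega(0)=\sqrt2,\qquad \omega(\pm1)=1,\qquad \omega(t)=0\ \text{ for } |t|\ge2 .$$
The weight $w(X)$ of a state $X$ is the product of its edge weights. The set of states is $\Omega$.

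Let a cycle of length $s$ enclose $v$ vertices, $e$ edges and $k$ faces. From $6k=2e+s$ and $v-e+k=1$ we get $2e-3v=s/2-3$.

**Fact B.** In every state the vertices of a cycle of length $s$ have total share $s/2-3$ on the edges inside the cycle.

Hence a hexangulation that has a state has girth 6, and its faces are bounded by cycles. We call $H$ *irreducible* if it has a state and every 6-cycle other than the outer one bounds a face.

Subdividing each edge of $T$ once gives a hexangulation $H(T)$. An inner subdivision vertex takes three of the four units on its edges. The endpoint that gets the remaining unit is regarded as the tail. So the states of $H(T)$ are the 3-orientations of $T$, and they all have the same weight. If $T$ has no separating triangle, then $H(T)$ is irreducible.

To *raise* a face, move one unit along each of its edges in the clockwise direction. Two states differ by a circulation, hence by a unique integer combination of raises. After fixing a normalization we may thus regard a state as a *height function* $X$ on the faces. Let $I$ be the set of faces without an outer vertex. The shares on edges at outer vertices never change, so we normalize $X=0$ outside $I$. In $H(T)$, changing one height by 1 is a triangle flip.

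Consider a step $b\to b'$ in the dual graph. Its *slack* is the share of the left endpoint of the crossed edge. This equals $X(b')-X(b)$ plus a constant depending on the step. A step is *tight* if its slack is 0. The states are exactly the integer functions that vanish outside $I$ and have no negative slack. In particular, $\Omega$ is closed under pointwise minimum $\wedge$ and maximum $\vee$. For $S\subseteq I$, the function $X+1_S$ is a state if and only if no tight step leaves $S$. The slack of a walk is the sum of the slacks of its steps.

**Lemma 1.** *Let $H$ be irreducible with maximum degree at most $D$. A directed cycle $\gamma$ of the dual graph that contains a face of $I$ has slack at least $|\gamma|/(8D)$.*

**Proof.** Let $W$ be the set of vertices enclosed by $\gamma$. It contains no outer vertex, and both $H[W]$ and $H-W$ are connected. The slack is the total share that the left side has on the crossed edges.

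Suppose $W$ is on the left, and let $s$ be the length of the outer boundary walk of $H[W]$. By Euler's formula the slack is $3|W|-2|E(H[W])|=s/2+3$. Moreover $|\gamma|\le D\max\{s,1\}$.

Otherwise let $s$ be the length of the boundary walk of the face of $H-W$ that contains $W$. Now Euler's formula gives slack $s/2-3$, and $|\gamma|\le Ds$. If $s\le6$, this walk is a 6-cycle enclosing $W$, hence the outer cycle. Then every face of $\gamma$ has an outer vertex, a contradiction. So $s\ge8$, and therefore $s\le8(s/2-3)$. ∎

A closed walk splits into cycles and pairs of opposite steps across one edge. Such a pair has slack 2. This gives the following.

**Fact C.** Let $H$ be as in Lemma 1. No closed walk of tight steps meets $I$. A closed walk in $I$ with slack $\sigma$ has length at most $8D\sigma$.

Let $\Omega^-$ be the set of states $X$ for which $X+1_I$ is a state.

**Lemma 2.** *If $H$ is irreducible, then its minimal state belongs to $\Omega^-$.*

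**Proof.** Suppose that in the minimal state there is a tight step $b\to b'$ with $b\in I$ and $b'\notin I$. Some face $b''\notin I$ has a tight path to $b$, since otherwise all faces with a tight path to $b$ could be lowered together. The edges at the outer vertices can be crossed, in their cyclic order, by a closed tight walk that visits all faces outside $I$. So there is a tight walk from $b'$ to $b''$. We obtain a closed tight walk through $b$, contradicting Fact C. ∎

Let $U$ be a set of faces containing all faces outside $I$. If $x$ is the restriction of a state to $U$, let $\mu_x$ be the distribution proportional to $w$ on the states extending $x$. The next lemma follows Holley's argument [Hol74].

**Lemma 3.** *Let $H$ be irreducible and $x\le x'$. There is a coupling $(X,X')$ of $\mu_x$ and $\mu_{x'}$ with $X\le X'$. If also $x'\le x+1$, there is one with $X\le X'\le X+1$.*

**Proof.** Consider the heat-bath dynamics that resamples the height of one face outside $U$. It connects all states extending $x$. Indeed, if $Y\le Y'$ are distinct, no $Y$-tight step leaves the set where $Y'-Y$ is maximal. By Fact C some face in this set has no outgoing tight step and can be raised. Two arbitrary states are connected through their minimum.

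Since $\omega$ is log-concave, the conditional law of a height is stochastically increasing in the neighboring heights. It shifts by 1 when they all do. Updating two copies with the same face and the same quantile therefore preserves both $X\le X'$ and $X'\le X+1$.

For a starting pair take extensions $Y,Y'$ of $x,x'$ and put $X=Y\wedge Y'$ and $X'=Y\vee Y'$. For the second statement replace $X'$ by $X'\wedge(X+1)$. A stationary distribution of the coupled chain on the pairs satisfying the inequalities is the required coupling. ∎

### 2.3 Markov chains and mixing times

We use [LPW09] as a general reference. The mixing time $\tau_{\rm mix}$ is the number of steps needed to reach total variation distance $1/4$ from the worst initial state. The transition matrix of $M_3$ is an average of orthogonal projections, so its eigenvalues are nonnegative. Let $\lambda$ be the second largest one.

**Fact T.** $\tau_{\rm mix}\le\lceil(1-\lambda)^{-1}\ln(4|\Omega|)\rceil$.

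If $T$ has no separating triangle, then attempting the same raise or lowering in two comparable states preserves their order. Hence $M_3$ maps increasing functions to increasing functions. This has a well-known consequence, see [Nac03], where it is credited to Peres.

**Fact M.** If $\lambda>0$, then $\lambda$ has an increasing eigenfunction.

Indeed, the projection of $f$ onto the eigenspace is $\lim_t\lambda^{-t}M_3^t(f-\mathbb Ef)$. It preserves monotonicity, and the increasing functions span all functions.

## 3 Rapid mixing for 3-orientations

**Theorem 1.** *For every $\Delta$ there is a constant $p(\Delta)$ such that, on every plane triangulation with $n$ vertices and maximum degree at most $\Delta$, the triangle flip Markov chain has $\tau_{\rm mix}\le n^{p(\Delta)}$.*

By [PW96], coupling from the past then produces an exactly uniform Schnyder wood of such a triangulation in expected polynomial time.

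For an increasing function $f$ on the states of a hexangulation and a set $S$ of faces put
$$E_S(f)=\sum_{X}\min\{w(X),w(X+1_S)\}\,\big(f(X+1_S)-f(X)\big).$$
The sum runs over the states $X$ for which $X+1_S$ is a state. All terms are nonnegative. We write $E_b$ for $E_{\{b\}}$. The following proposition is proved in Section 4.

**Proposition 1.** *For every $\Delta$ there are constants $C$ and $p$ with the following property. If $H$ is an irreducible hexangulation with $m$ faces and maximum degree at most $\Delta$, and $f$ is increasing, then*
$$E_I(f)\le Cm^p\sum_bE_b(f)\qquad\text{and}\qquad w(\Omega)\le C\,w(\Omega^-).$$

**Proof of Theorem 1.** First let $T$ have no separating triangle and let $H=H(T)$ have $m$ faces. Let $\mu$ and $\mu^-$ be uniform on $\Omega$ and $\Omega^-$. For an increasing $g$ put
$$\delta(X)=g(X+1_I)-g(X),\qquad J=\mathbb E_{\mu^-}\delta,\qquad a=\mathbb E_{\mu^-}g .$$

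Let $\Gamma$ be the set of faces of $I$ adjacent to a face outside $I$. The height difference across an edge of $T$ has only two possible values. By Lemma 2, the possible heights on $\Gamma$ are therefore those of the minimal state and those plus 1. The set $\Omega^-$ consists of the states with the smaller value everywhere on $\Gamma$. Its shift $\Omega^-+1_I$ consists of those with the larger value everywhere on $\Gamma$.

**Claim 1.** $\mathbb E_{\mu^-}|g-a|\le2mJ$.

Under $\mu^-$ reveal the heights on $I\setminus\Gamma$ one at a time, always choosing a face adjacent to a face of known height. Given the past, the new height has at most two values, and they are consecutive. If there are two, let $\pi_0,\pi_1$ be their probabilities and $\mathbb E_0,\mathbb E_1$ the corresponding conditional expectations.

Lemma 3 couples the two conditional laws so that $X\le X'\le X+1_I$. Hence $0\le\mathbb E_1g-\mathbb E_0g\le\mathbb E_0\delta$. The expected absolute change of the conditional expectation of $g$ is thus
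$$2\pi_0\pi_1(\mathbb E_1g-\mathbb E_0g)\le2\pi_0\,\mathbb E_0\delta\le2\,\mathbb E[\delta\mid\text{past}].$$
Average over the past and sum over the faces. △

**Claim 2.** $\mathbb E_\mu|g-a|\le(2m+1)J$.

By Lemma 3, $\mu$ lies stochastically between $\mu^-$ and its shift by $1_I$. Therefore
$$\mathbb E_\mu(a-g)_+\le\mathbb E_{\mu^-}(a-g)_+\qquad\text{and}\qquad\mathbb E_\mu(g-a)_+\le\mathbb E_{\mu^-}(g-a)_++J .$$
Add these and use Claim 1. △

Write $\nabla_bg(X)=g(X+1_b)-g(X)$. The sums below run over the pairs $(X,b)$ for which this is defined. All states have the same weight, so Claim 2 and Proposition 1 give
$$\mathbb E_\mu|g-a|\le\kappa\sum_{X,b}\mu(X)\nabla_bg(X),\qquad\kappa=(2m+1)C^2m^p. \tag{1}$$

Let $f$ be increasing with median 0 and take $g=f|f|$. Then $g$ is increasing with median 0, so $\mathbb E_\mu f^2=\mathbb E_\mu|g|\le\mathbb E_\mu|g-a|$. Also
$$\nabla_bg(X)\le\nabla_bf(X)\,\big(|f(X)|+|f(X+1_b)|\big).$$
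Each state admits at most $m$ flips. Hence (1) and the Cauchy–Schwarz inequality yield
$$\operatorname{Var}_\mu f\le\mathbb E_\mu f^2\le2m\kappa^2\sum_{X,b}\mu(X)\big(\nabla_bf(X)\big)^2 .$$
The last sum is $2m$ times the Dirichlet form of $M_3$. Apply this to the eigenfunction of Fact M, shifted to have median 0. We get $1-\lambda\ge(2m\kappa)^{-2}$.

For a general $T$ let $N\le3n$ be the number of non-outer triangles. By Fact A, $M_3$ is a product chain that updates each piece with probability at least $1/N$. So its spectral gap is at least $1/N$ times the smallest gap of a piece with more than one state. Since $|\Omega|\le2^{3n}$, Fact T completes the proof. ∎

## 4 Shrinking hexangulations

In this section we prove Proposition 1. The idea is to write $H$ as a positive combination of hexangulations that are smaller by a constant factor. This can be done in discs with a short boundary. In a long narrow part of $H$ it could create a 6-cycle with a large interior. Such parts are therefore recorded as *tubes* and moved as a whole.

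### 4.1 Closing a face

Let $H$ have a state. Let $b\in I$ have vertices $v_1,\dots,v_6$ and edges $e_i=v_iv_{i+1}$, with indices modulo 6. We *close* $b$ by gluing its edges in pairs to a tree with three edges. There are five ways to do so, and each yields a hexangulation.

* There are two *stars*. One has the leaves $v_1,v_3,v_5$ and identifies $v_2,v_4,v_6$. The other has the roles exchanged. Stars get the coefficient $2$.
* There are three *paths*. For $i=1,2,3$ the leaves are $v_i$ and $v_{i+3}$. We identify $v_{i-1}$ with $v_{i+1}$, and $v_{i+2}$ with $v_{i+4}$. Paths get the coefficient $\sqrt2$.

**Lemma 4.** *Fix the shares on all edges not on $b$. The total weight of the states of $H$ with these shares equals the sum of the corresponding total weights in the five closed hexangulations, each multiplied by its coefficient.*

**Proof.** We ignore the common weight of the fixed edges. Let $a_i$ be the total share of $v_i$ on them. Both sides vanish unless $0\le a_i\le3$ and $\sum a_i=6$. Choose integers $u_i$ with $u_i-u_{i-1}=1-a_i$ for all $i$. The share of $v_i$ on $e_i$ must be $1+u_i+t$ for a common integer $t$. So the left side is $\sum_{t\in\mathbb Z}\prod_i\omega(u_i+t)$.

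Put $c(t)=\sqrt2\cos(\pi t/4)$. This agrees with $\omega$ for $|t|\le2$, and $c(t+4)=-c(t)$. The cyclic sequence $u_i$ increases by at most 1 in each step, so its values form an interval. Hence $\prod_ic(u_i+t)$ vanishes unless all $u_i+t$ lie in one set $4k+\{-1,0,1\}$. The left side therefore equals $\sum_{t=0}^3\prod_ic(u_i+t)$.

Let $\zeta=e^{\pi\mathrm i/4}$ and $x_i=\zeta^{u_i}$. For $S\subseteq\{1,\dots,6\}$ put $x_S=\prod_{i\in S}x_i\prod_{i\notin S}x_i^{-1}$. Expanding the cosines shows that the left side is $\frac12\sum_{|S|=3}x_S$.

In a closed hexangulation the shares on the tree are determined. The edge at a leaf $v_i$ has weight
$$\omega(2-a_i)=c(2-a_i)=p_i/\sqrt2,\qquad p_i=\zeta\frac{x_i}{x_{i-1}}+\zeta^{-1}\frac{x_{i-1}}{x_i}.$$
On the middle edge of the $i$-th path, the vertex $v_{i+2}=v_{i+4}$ has share
$$4-a_{i+2}-a_{i+3}-a_{i+4}=1+u_{i+4}-u_{i+1}.$$
The weight of this edge is $q_i/\sqrt2$ with $q_i=x_{i+1}/x_{i+4}+x_{i+4}/x_{i+1}$, unless $|u_{i+4}-u_{i+1}|=3$. In that case $a_i=0$ or $a_{i+3}=0$, so $p_ip_{i+3}=0$ anyway. It remains to verify
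$$\sum_{|S|=3}x_S=\sqrt2\,(p_1p_3p_5+p_2p_4p_6)+\sum_{i=1}^3p_ip_{i+3}q_i .$$
The right side expands into monomials $x_S$ with $|S|=3$. Rotating $S$ preserves the coefficient, and complementing $S$ conjugates it. So three cases suffice.

| $S$ | contribution of the stars | contribution of the paths |
|---|---|---|
| $\{1,2,3\}$ | $0$ | $1$ |
| $\{1,3,5\}$ | $\sqrt2(\zeta^3+\zeta^{-3})=-2$ | $3$ |
| $\{1,2,4\}$ | $\sqrt2\,\zeta^{-1}=1-\mathrm i$ | $\zeta^2=\mathrm i$ |

In each row the sum is 1. ∎

We also *empty* a 6-cycle by deleting everything inside it. By Fact B its vertices have no shares inside. So emptying divides all total weights by one positive constant.

In both operations, the heights of the faces outside the cycle concerned are determined by the shares on unchanged edges. We always normalize the new heights so that this dependence stays the same.

### 4.2 Shrinking a disc

Let $H$ be irreducible and $\hat P\subseteq I$. For heights $x$ on the faces outside $\hat P$, let $Z(x)$ be the total weight of the states extending $x$. A *replacement* of $\hat P$ is a finite family of irreducible hexangulations $H_i$ with coefficients $c_i>0$. Each $H_i$ must arise by closing faces and emptying cycles within $\hat P$, and we require
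$$Z(x)=\sum_ic_iZ_i(x)\qquad\text{for all }x. \tag{2}$$

A *hull* of a disc $P$ is a set $\hat P$ with $P\subseteq\hat P\subseteq I$ that contains the inside of every cycle formed by an arc of $\partial P$ and a path of at most 6 edges outside $P$.

**Lemma 5.** *Let $H$ be irreducible with maximum degree at most $D$. Let $P$ be a disc with hull $\hat P$ and boundary length $s$, where $2^{s+3}s\le D$. Suppose that $q$ vertices of $\partial P$ have degree greater than $D/2$. Then $\hat P$ has a replacement in which every $H_i$ has maximum degree at most $D$ and at most $|\hat P|-|P|+2^{q+2}s$ faces in place of $\hat P$.*

**Proof.** Start with $F=4s$ and no protected vertex. As long as one of the $q$ vertices is unprotected and lies on at most $F$ faces of $P$, *protect* it and add its number of faces in $P$ to $F$. Each such step at most doubles $F$. So in the end $F\le2^{q+2}s\le D/2$.

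Call a face of $P$ *eligible* if it has no protected vertex and no two vertices of $\partial P$ from the same color class. Apply Lemma 4 to an eligible face and discard the terms without a state. Repeat this in every remaining term as long as possible. No two vertices of $\partial P$ are ever identified, so $\partial P$ remains a cycle.

**Claim 1.** In the end at most $F$ faces remain inside $\partial P$.

At most $F-4s$ of them have a protected vertex. Every other one contains a path $y,z,y'$ with $y,y'\in\partial P$. Draw a chord $yy'$ through that face. The chords do not cross, so they join at most $2s$ different pairs. Since the girth is 6, the pair determines $z$. The path $y,z,y'$ lies on at most two faces. This gives at most $4s$ further faces. △

All degrees are now at most $D$. A vertex inside $\partial P$ has degree at most $F$. A vertex of $\partial P$ that had degree at most $D/2$ has gained at most $F$. A protected vertex has kept its degree. Each of the other $q$ vertices lay on more than $F$ faces of $P$ and now lies on at most $F$.

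**Claim 2.** Every 6-cycle that is neither outer nor facial has its inside in $\hat P$.

A 6-cycle that meets the closed disc in at most one vertex was already a cycle of $H$. It was outer or facial, and it still is. For any other 6-cycle, the part outside $P$ consists of paths of at most 6 edges joining distinct vertices of $\partial P$. A face outside $P$ but inside the cycle is enclosed by one of these paths together with an arc of $\partial P$. So it belongs to the hull. △

Finally, empty such 6-cycles until none is left. This increases neither the degrees nor the number of faces. ∎

### 4.3 Gates and tubes

We need a consequence of the planar separator theorem.

**Fact S** ([LT80]). There is an $r$ such that every planar multigraph with $m$ vertices and maximum degree at most 6 can be partitioned into connected pieces of at most $r$ vertices, with at most $2^{-14}m$ edges between different pieces.

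Fix
$$L=r+6,\qquad D=\max\{\Delta,\,2^{L+3}L\},\qquad R=121D^2L .$$
A further constant $G$ will be fixed in Subsection 4.5. From now on *constant* and *bounded* refer to quantities that depend on $\Delta$ only. All hexangulations are irreducible and have maximum degree at most $D$.

A cycle is *short* if its length is at most $L$. A *gate* is a pair of discs $A\supset A'$ whose boundaries are short and at distance at least $R$ from each other, and which satisfy $|A\setminus A'|\le G$. A face has diameter 3, so every dual path across the gate passes at least $R/3$ faces of $A\setminus A'$.

A *tube* $Q$ consists of discs $A_0\supset A_1\supsetneq A_2\supset A_3$ such that $(A_0,A_1)$ and $(A_2,A_3)$ are gates. Its faces are those of $A_0\setminus A_3$, and its *core* is $A_1\setminus A_2$.

A *marked hexangulation* is a hexangulation with a collection of tubes that have distance at least 4 from each other and from the outer vertices. A face is *free* if it lies in no core. For increasing $f$ put
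$$E_Q(f)=\sum_{A_1\setminus A_2\,\subseteq\,S\,\subseteq\,A_0\setminus A_3}E_S(f),\qquad\mathcal E(f)=\sum_{b\text{ free}}E_b(f)+\sum_QE_Q(f).$$

The next lemma is the main reason why the degrees have to stay bounded.

**Lemma 6.** *Let $(A,A')$ be a gate of a tube in a marked hexangulation, and let $X\le X'\le X+1$ be states. There is a set $B$ with $A'\subseteq B\subseteq A$ such that $X+1_B$ or $X'-1_B$ is a state.*

**Proof.** If no $X$-tight path leads from $A'$ out of $A$, take for $B$ the faces reachable from $A'$ by such paths. If no $X'$-tight path leads from outside $A$ into $A'$, take for $B$ the faces not reachable from outside $A$ by such paths.

Suppose both paths exist, and shorten them so that they just cross the gate. With respect to $X$ the first has slack 0. The second has slack at most 1, because $X'-X$ takes only the values 0 and 1. Join their ends by two walks through faces touching $\partial A$ and $\partial A'$, each of at most $DL$ steps. We obtain a closed walk in $I$ with slack at most $4DL+1\le5DL$. By Fact C its length is at most $40D^2L<R/3$, a contradiction. ∎

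**Lemma 7.** *Let $S\subseteq I$ be a union of boundedly many free faces and cores. Then, for a constant $C$,*
$$E_S(f)\le C\Big(\sum_{b\in S\text{ free}}E_b(f)+\sum_{Q:\ \mathrm{core}(Q)\subseteq S}E_Q(f)\Big).$$

**Proof.** Let $X$ and $X+1_S$ be states. For each tube whose core lies in $S$, apply Lemma 6 with $X'=X$ to both gates. This gives sets $B\supset B'$. Tight steps cross the boundary of each of them in at most one direction. Call $S\cap(B\setminus B')$ the *block* of the tube. It is one of the sets in the definition of $E_Q$.

Take the digraph of tight steps within $S$ and contract each block to a node, discarding loops. We claim that the result is acyclic. Each block lies entirely inside or entirely outside each of the chosen sets $B,B'$. So a directed cycle cannot cross the boundary of any of these sets. But every arc leaving a block crosses such a boundary. Hence a directed cycle avoids the blocks, and this contradicts Fact C.

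Raise the nodes one at a time, each after all of its out-neighbors. No tight step leaves $S$, so all intermediate functions $X+1_{S'}$ are states. This writes $f(X+1_S)-f(X)$ as a sum of increments that occur on the right side of the inequality.

Each $S'$ is a union of free faces and cores of $S$. So there are boundedly many possibilities for $S'$, and a given increment arises from boundedly many $X$. The boundary of $S'$ has boundedly many edges, so the weights of all states involved differ from $w(X)$ by bounded factors. ∎

### 4.4 The cost of a replacement

Let $H$ be marked, and let each of the sets $\hat P_1,\dots,\hat P_k$ be of one of two types:

1. a set of boundedly many free faces;
2. the disc $A_0$ of a tube, containing no other tube and boundedly many free faces.

Assume that these sets have distance at least 4 from each other, from the outer vertices, and from all tubes not named under type 2. Let $(c_i,H_i)$ be a replacement of their union $\hat P$, with degrees at most $D$. Mark $H_i$ with the remaining tubes. Their distance conditions still hold, since a path needs at least 4 edges to get from them to a changed part.

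For increasing $f$, let $\bar f(x)$ be the expectation of $f$ under $\mu_x$, where $x$ gives the heights outside $\hat P$. By Lemma 3, $\bar f$ is increasing. By (2) it can be regarded as a function on the states of each $H_i$.

**Lemma 8.** *In this setting, for a constant $C$,*
$$E_I^H(f)=\sum_ic_i\,E_I^{H_i}(\bar f)\qquad\text{and}\qquad\sum_ic_i\,\mathcal E^{H_i}(\bar f)\le C\,\mathcal E^H(f).$$
*The weights $w(\Omega)$ and $w(\Omega^-)$ of $H$ are also the sums of those of the $H_i$, with coefficients $c_i$.*

**Proof.** The faces of $\hat P$ and their neighbors lie in $I$. So whether $X+1_I$ is a state depends only on $x$, and so does the ratio $w(X+1_I)/w(X)$. This dependence is the same in $H$ and in all $H_i$. Moreover, adding $1_I$ to $x$ shifts $\mu_x$ by $1_I$. With (2) this proves the three equalities.

We turn to the inequality. The faces that replace $\hat P$ contribute nothing, since $\bar f$ does not depend on them. Let $S$ be any other set that occurs in $\mathcal E^{H_i}$, and write $x'=x+1_S$. By (2),
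$$\sum_ic_i\min\{Z_i(x),Z_i(x')\}\le\min\{Z(x),Z(x')\}.$$
Therefore
$$\sum_ic_iE_S^{H_i}(\bar f)\le\bar E_S:=\sum_x\min\{Z(x),Z(x')\}\,\big(\bar f(x')-\bar f(x)\big).$$
If $S$ is not adjacent to $\hat P$, then $\bar E_S=E_S^H(f)$. This covers all sets that come from tubes.

It remains to treat $S=\{b\}$ with $b$ adjacent to some $\hat P_j$. By the distance condition $j$ is unique. Given $x$, the heights in different $\hat P_j$ are independent. So Lemma 3 gives a coupling of $\mu_x$ and $\mu_{x'}$ with $X\le X'\le X+1$ and $X=X'$ outside $\hat P_j\cup\{b\}$. Multiply it by $\min\{Z(x),Z(x')\}$ and sum over $x$. The result is a measure $\pi$ on pairs of states, both of whose marginals are at most $w$, and
$$\bar E_b=\sum_{X,X'}\pi(X,X')\big(f(X')-f(X)\big).$$

For type 1, let $\mathcal S$ be the family of all subsets of $\hat P_j\cup\{b\}$. Then $X'=X+1_{S'}$ for some $S'\in\mathcal S$.

For type 2, let $\mathcal S$ consist of the sets $S'$ with $A_1\subseteq S'\subseteq A_0\cup\{b\}$. Apply Lemma 6 to the gate $(A_0,A_1)$.

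* If $X+1_B$ is a state, then $X'\vee(X+1_B)=X+1_{S'}$ is a state above $X'$, with $S'\in\mathcal S$.
* If $X'-1_B$ is a state, then $X\wedge(X'-1_B)=X'-1_{S'}$ is a state below $X$, with $S'\in\mathcal S$.

In all cases $f(X')-f(X)$ is at most $f(X+1_{S'})-f(X)$ or at most $f(X')-f(X'-1_{S'})$, for some $S'\in\mathcal S$. In the first case we use the bound on the first marginal of $\pi$, and in the second case the bound on the second. Each $S'$ has a bounded boundary, so raising it changes weights by a bounded factor. Hence $\bar E_b$ is at most a constant times $\sum_{S'\in\mathcal S}E^H_{S'}(f)$.

The family $\mathcal S$ is bounded and Lemma 7 applies to its members. Only boundedly many faces $b$ are adjacent to each $\hat P_j$. So every term of $\mathcal E^H(f)$ is charged boundedly often. ∎

We will obtain replacements of $\hat P$ by applying Lemma 5 successively to discs $P_j$ with hulls $\hat P_j$. The paths in the definition of a hull stay within distance 3 of $P_j$. So these applications do not interfere with each other.

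### 4.5 Completing the proof of Proposition 1

We show by induction on the number $m$ of free faces that every marked hexangulation satisfies
$$E_I(f)\le C_0m^p\,\mathcal E(f)\quad\text{for all increasing }f,\qquad\text{and}\qquad w(\Omega)\le C_0\,w(\Omega^-). \tag{3}$$
Proposition 1 is the case without tubes. The remaining constants are chosen in the following order:
$$N=D^{L+3r+6},\qquad\varepsilon=\frac1{8LN},\qquad K=2R+2,\qquad\Lambda=\frac{12(K+1)}{\varepsilon},\qquad G=R\Lambda,$$
$$\theta=\min\Big\{\frac{\varepsilon}{8(K+1)},\ \frac1{8(12G+6)N}\Big\}.$$

Let $t$ be the number of tubes. If $t=0$ and $m<1/\theta$, then $H$ has bounded size. In this case (3) follows from Lemma 7 and Lemma 2 for a suitable $C_0$.

In all other cases we reduce the number of free faces to at most $(1-c)m$, for a constant $c>0$. We use one of two operations.

* A *replacement* as in Lemma 8.
* A *remarking*, which keeps $H$ and introduces new disjoint tubes. Each new tube consists of boundedly many old free faces and old cores, and the old tubes contained in it are dropped. By Lemma 7 the new $\mathcal E(f)$ is at most a constant times the old one.

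Either operation loses a constant factor $C_1$ in the first inequality of (3) and nothing in the second. So the induction works as soon as $C_1(1-c)^p\le1$.

**Case 1: $t\ge\theta m$.** The *children* of a tube are the outermost tubes inside its disc $A_3$. Its *chamber* is $A_3$ minus the discs $A_0$ of its children. Chambers are disjoint sets of free faces. Fewer than $t/2$ tubes have two or more children. Fewer than $t/4$ have a chamber of more than $4/\theta$ faces. So more than $t/4$ tubes have a bounded chamber and at most one child.

Suppose at least half of these have no child. For each of them apply Lemma 5 to $P=A_1$ with hull $A_0$, which is of type 2. The disc $A_1$ contains the at least $R/3$ free faces of the inner gate. It is replaced by at most $2^{L+2}L<R/3$ faces. So the number of free faces drops by at least $t/8$.

Otherwise at least $t/8$ of these tubes have exactly one child. Selecting by the parity of the nesting depth, we get at least $t/16$ disjoint pairs of a tube and its child. Merge each pair into one tube, using the outer gate of the parent and the inner gate of the child. This is a remarking, and each merge removes at least one free face.

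From now on $t<\theta m$, and $m\ge1/\theta$ since we are not in the base case. Call a cycle *large* if its inside contains a tube or at least $\Lambda$ faces. Let $\mathcal C$ be a maximal family of short large cycles that have distance at least 4 from each other, from the tubes, and from the outer vertices.

**Case 2: $|\mathcal C|\ge\varepsilon m$.** Order the cycles of $\mathcal C$ and the outer boundaries of the tubes by nesting. This gives a forest. Call a cycle of $\mathcal C$ *regular* if it has exactly one child, this child is in $\mathcal C$, and at most $\Lambda$ faces lie between the two.

We count the other cycles of $\mathcal C$. At most $m/\Lambda$ are leaves. The forest therefore has at most $m/\Lambda+t$ leaves, and at most that many cycles have several children. At most $t$ have a tube as their only child. At most $m/\Lambda$ fail only the condition on the number of faces. In total at most $3m/\Lambda+2t\le\varepsilon m/(2(K+1))$ cycles are not regular.

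Each maximal chain of regular cycles ends just above its own non-regular cycle. Hence there are at least $\varepsilon m/(2K)$ disjoint runs $\gamma_0,\dots,\gamma_{2R+1}$ of $K$ consecutive regular cycles. The insides of $\gamma_0,\gamma_R,\gamma_{R+1},\gamma_{2R+1}$ form a tube that consists of boundedly many free faces. These tubes satisfy the distance conditions. Adding them is a remarking, and each of them removes at least one free face.

**Case 3: $|\mathcal C|<\varepsilon m$.** Call a vertex *bad* if it is outer or lies on a gate or on a cycle of $\mathcal C$. There are at most $(L\varepsilon+(12G+6)\theta)m\le m/(4N)$ bad vertices. Partition the dual graph of the free faces into pieces as in Fact S.

Discard the pieces within distance $L+4$ of a bad vertex. Each of their faces is within distance $L+4+3r$ of that vertex, so they contain at most $m/4$ faces. Next discard the pieces whose number of boundary edges exceeds $2^{-11}$ times their number of faces. By Fact S they contain at most $m/4$ further faces. At least $m/(2r)$ pieces remain.

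The vertices of the remaining pieces lie on free faces only. So at most $12m/D\le m/(2r)$ of them have degree greater than $D/2$. The incidence graph between these vertices and the remaining pieces is planar and bipartite. It thus has at most four times as many edges as there are pieces. So at least $m/(4r)$ pieces have at most 8 such vertices.

Fill the holes of such a piece to obtain a disc $P$. Its boundary length satisfies $s\le r$ and $s\le2^{-11}|P|$. Let $\hat P$ be the union of $P$ and the insides of all short cycles that meet $\partial P$. These cycles have distance at least 4 from $\mathcal C$, from the tubes, and from the outer vertices. By the maximality of $\mathcal C$, none of them is large. There are boundedly many of them, and $\partial P$ is one. So $\hat P$ is a hull of $P$ that consists of boundedly many free faces. It has bounded diameter and distance at least 4 from the tubes and the outer vertices.

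Since the degrees are bounded, we can greedily select a constant fraction of these pieces so that their hulls have distance at least 4 from each other. The hulls are of type 1. Apply Lemma 5 with $q\le8$ to each of them. As $2^{10}s\le|P|/2$, each application removes at least one free face.

In every case the number of free faces drops by a constant fraction. This proves (3), and with it Proposition 1 and Theorem 1. ∎
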